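# Exact stable ranges and a tableau formula for spanning subspace configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawlowski, Ramos and Rhoades proved that the rational homology of the variety of spanning $n$-tuples of $d$-planes in $\mathbb C^k$ is representation stable when either $k$ or $dn-k$ is fixed. We determine exactly when stability begins, both uniformly and for each irreducible representation. We do this for every $d$ and for all intermediate growth rules for $k$. Over $\mathbb Z$ and over every field we find the exact generation degree and, for lines, the top degree of every syzygy module. We also give a positive tableau formula for the graded character, which solves a problem of the same authors.

## 1. Introduction

Fix $d\ge1$ and let
$$X_{d,n,k}=\{(W_1,\dots,W_n)\in \mathrm{Gr}(d,k)^n: W_1+\dots+W_n=\mathbb C^k\}.$$
For $n\geq 1$ this is nonempty exactly when $d\le k\le dn$. The group $\mathfrak S_n$ permutes the subspaces. Odd homology vanishes, so we study $H_{2s}$ with $s\ge1$. Write $S^\lambda$ for the Specht module, $\mathbf s_\lambda$ for the Schur function, and $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\dots)$.

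### Previous results

Pawlowski, Ramos and Rhoades [PRR, Theorems 1.5, 1.6, 4.1] proved rational representation stability when $k$ is fixed and when $m=dn-k$ is fixed. (Our references are to the arXiv version.) For lines, their proof gives the multiplicity ranges $n>\max(2s,s+k)$ and $n>2s+m+1$ respectively. For $d>1$ they give no range.

More is known for $d=1$, $k=n$, where the space is homotopy equivalent to the complete flag variety. Stability in this case is due to Church and Farb [CF]. Bahran [Ba] obtained the sharp multiplicity range $n\ge 2s$, and the bounds $2s$ and $2s+1$ for the generation and relation degrees over any ring. Ercan [E] obtained the range $n\ge s+\mu_1$ for the multiplicity of $S^{\mu[n]}$. The last two papers treat diagonal coinvariants in general.

The graded character of $H^*(X_{1,n,k})$ is known from [HRS, PR]. For general $d$, Rhoades [R] found the cohomology ring and the ungraded character. Problem 4.2 of [PRR] asks for the graded character, preferably as a tableau formula.

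### New results

Given integers $(k_n)_{n\ge1}$ with $0\le k_{n+1}-k_n\le d$, put
$$X_n=X_{d,n,k_n},\qquad a_n=k_n-d,\qquad m_n=dn-k_n .$$
The sequences $a_n$ and $m_n$ are weakly increasing, and at least one of their limits $a_\infty,m_\infty$ is infinite. We call $(k_n)$ a *growth sequence* if $a_\infty\ge1$ and $m_\infty\ge0$. Otherwise every $X_n$ is empty or a point.

Define $X_n\to X_{n+1}$ by appending a fixed $d$-plane $W$ with $\mathbb C^{k_n}+W=\mathbb C^{k_{n+1}}$. The two families in [PRR] are the extreme cases, in which all increments of $k_n$ are $0$ or all are $d$.

Let $\Bbbk$ be $\mathbb Z$ or a field. The groups $V_n=H_{2s}(X_n;\Bbbk)$, with $V_0=0$, form an FI-module $V$ (see §2). Let $t_i(V)$ be the largest $n$ with $H_i^{\rm FI}(V)_n\ne0$. Thus $t_0$ is the generation degree and $t_1$ is the relation degree. Define
$$\tau=\min\{n: a_n\ge\min(s,a_\infty)\text{ and } m_n\ge\min(s,m_\infty)\}.$$
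Since one of the limits is infinite,
$$d(\tau-1)=a_\tau+m_\tau\ge s. \tag{1}$$

**Theorem A.** *For every growth sequence and every $s\ge1$:*

1. *For $\Bbbk=\mathbb Q$, the multiplicities of the $S^{\mu[n]}$ in $V_n$ all equal their limiting values if and only if $n\ge\max(2s,\tau)$.*
2. *The maps $V_n\to V_{n+1}$ are injective, and $t_0(V)=\max(s,\tau)$.*
3. *We have $t_i(V)\le\max(s,\tau)+i$ for all $i$. Equality holds for all $i$ if $\tau>s$, and in particular whenever $d=1$.*
4. *For $n\ge\tau$, the rank of $V_n$ is a polynomial in $n$ of degree $s$. If $m_\infty\ge1$, this polynomial gives the wrong value at $n=\tau-1$.*

For the families of [PRR] this reads as follows.

| Family | Range in [PRR] | Exact multiplicity range | Exact generation degree |
|---|---|---|---|
| lines, fixed $k\ge2$ | $n>\max(2s,s+k)$ | $n\ge\max(2s,s+k)$ | $s+k$ |
| lines, fixed $m$ | $n>2s+m+1$ | $n\ge\max(2s,s+m+1)$ | $s+m+1$ |
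| $d$-planes, fixed $k>d$ | $n\gg0$ | $n\ge\max(2s,\lceil\frac{s+k}d\rceil)$ | $\max(s,\lceil\frac{s+k}d\rceil)$ |
| $d$-planes, fixed $m$ | $n\gg0$ | $n\ge\max(2s,\lceil\frac{s+m}d\rceil+1)$ | $\max(s,\lceil\frac{s+m}d\rceil+1)$ |

For complete flags, Theorem A replaces the bounds $2s$ and $2s+1$ of [Ba] by the exact values $s+1$ and $s+2$.

We deduce A(1) from an exact result for each irreducible. For $0\le a\le\infty$, let $\mathcal P_a$ be the set of partitions with at most $d$ parts, each at most $a$. List their sizes with multiplicity as $0=w_0(a)\le w_1(a)\le\cdots$, continuing with $\infty$ if the list ends. For a partition $\mu$ with $\ell$ parts, put
$$b(a)=\sum_{i=1}^{\ell}\mu_iw_i(a),\qquad b=b(a_\infty),\qquad b'=b(a_\infty-1),\qquad w=w_\ell(a_\infty).$$
Write $x_+=\max(x,0)$ and $\mathcal P^+=\mathcal P_{a_\infty}\setminus\{\varnothing\}$. Let $c_{\mu,s}(n)$ be the multiplicity of $S^{\mu[n]}$ in $H_{2s}(X_n;\mathbb Q)$, taken to be zero if $n<|\mu|+\mu_1$.

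**Theorem B.** *The sequence $c_{\mu,s}(n)$ is weakly increasing in $n$. Its limit is the coefficient of $q^s$ in*
$$F_\infty=\mathbf s_\mu\big(q^{|\pi|}:\pi\in\mathcal P^+\big)\,\frac{\prod_{j>m_\infty}(1-q^j)}{\prod_{\pi\in\mathcal P^+}(1-q^{|\pi|})}.$$
*Suppose that $s\geq 1$ and that this limit is nonzero, which forces $s\ge b$. Then $c_{\mu,s}(n)$ equals its limit if and only if all of the following hold:*

- (i) $n\ge|\mu|+\mu_1+s-b$;
- (ii) $a_n\ge\min(a_\infty,\ s-b+w)$;
- (iii) $m_n\ge\min(m_\infty,\ (s-b')_+)$.

Finally, we compute all the multiplicities, stable or not. Let $\lambda\vdash n$ and $N=dn$. A *standard $d$-tableau* $T$ of shape $\lambda$ distributes $1,\dots,N$ among the cells. Each cell $c$ receives $d$ entries $T_1(c)<\dots<T_d(c)$, and the minima $T_1(c)$ increase along rows and down columns.

Let $\operatorname{pos}(c)$ be the position of $c$ when the rows of the English diagram are read from bottom to top, each from left to right. Put $T_{d+1}(c)=\operatorname{pos}(c)$. For $1\le i<N$, write $i=T_r(c)$ and $i+1=T_{r'}(c')$ with $r,r'\le d$. Call $i$ a *descent* if
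$$r<r',\qquad\text{or}\qquad r=r'\ \text{ and }\ T_{r+1}(c)>T_{r+1}(c').$$
Let $\operatorname{des}T$ and $\operatorname{maj}T$ be the number and the sum of the descents.

**Theorem C.** *For $d\le k\le N$,*
$$\sum_{s\ge0}\big[H_{2s}(X_{d,n,k};\mathbb Q):S^\lambda\big]\,q^s=\sum_Tq^{\operatorname{maj}T-n\binom d2}{N-1-\operatorname{des}T\brack N-k}_q ,$$
*where $T$ runs over the standard $d$-tableaux of shape $\lambda$.*

This solves [PRR, Problem 4.2]. For $d=1$ it is the formula of [HRS, PR].

For example, take $d=n=2$ and $k=3$. The tableaux $12|34$, $13|24$, $14|23$ of shape $(2)$ have descent sets $\{1,3\}$, $\{2\}$, $\{1,2,3\}$, and give $1+q+q^2$. Shape $(1,1)$ gives $q+q^2+q^3$. This agrees with the fact that $X_{2,2,3}$ is the space of ordered pairs of distinct points in $\mathbb P^2$.

## 2. The cohomology rings

We halve cohomological degrees. Let $A=\Bbbk[x_1,\dots,x_d]^{\mathfrak S_d}$. View $A^{\otimes n}$ as the polynomials in $n$ batches of $d$ variables that are symmetric within each batch. Write $h_j^{(i)}$ for the complete symmetric polynomial in batch $i$, and $e_j$ for the elementary symmetric polynomial in all $N=dn$ variables. Define
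$$B_n(a,m)=A^{\otimes n}\big/\big(h^{(i)}_j\ (j>a,\ 1\le i\le n),\ \ e_j\ (j>m)\big).$$
We use two standard facts. First, $A^{\otimes n}$ is free over $\Bbbk[e_1,\dots,e_N]$. Second, $\Bbbk[x_1,\dots,x_N]$ is free over $A^{\otimes n}$, with a basis containing $1$.

Our input about the spaces is the following result of Rhoades [R, Theorem 1.4 and its proof].

> The integral cohomology of $X_{d,n,k}$ is free and lies in even degrees, and restriction from $\mathrm{Gr}(d,k)^n$ is surjective. The ring is $(\mathbb Z[x_1,\dots,x_N]/I)^{\mathfrak S_d^n}$, where $I$ is generated by the $h_j^{(i)}$ with $j>k-d$ and the $e_j$ with $j>N-k$. Batch $i$ represents the Chern roots of $W_i^*$.

By the second freeness statement, $I\cap A^{\otimes n}$ is generated in $A^{\otimes n}$ by the same elements. Therefore
$$H^*(X_n;\Bbbk)=B_n(a_n,m_n).\tag2$$
This also holds when $a_n<0$ or $m_n<0$, since both sides then vanish.

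The stabilization map induces the substitution that sets the last batch to zero. More generally, every injection of finite sets induces a surjection between the rings (2), by relabelling batches and setting the unused ones to zero. Taking duals in degree $s$ defines the FI-module $V$ and shows that its transition maps are injective.

Put $C_n=B_n(a_\infty,m_\infty)$, and let $U_n$ be the dual of $(C_n)_s$. If $a_\infty<\infty$, then $C_n=H^*(\mathrm{Gr}(d,d+a_\infty)^n)$. Otherwise $C_n=A^{\otimes n}/(e_j:j>m_\infty)$. In both cases $C_n$ is free over $\Bbbk$. For $n\geq\tau$, the rings $C_n$ and $H^*(X_n)$ have the same defining relations of degree at most $s$. Hence we have an inclusion of FI-modules
$$V\subseteq U,\qquad V_n=U_n\quad(n\ge\tau).\tag3$$

In §§3–4 we take $\Bbbk=\mathbb Q$. Rational $\mathfrak S_n$-modules are self-dual, so we may compute multiplicities in cohomology.

## 3. Proof of Theorem C

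Fix $\lambda\vdash n$. For $0\le k\le N$, let $F(k)$ and $G(k)$ be the graded multiplicities of $S^\lambda$ in the cohomology of $X_{d,n,k}$ and of $\mathrm{Gr}(d,k)^n$. Both vanish for $k<d$. For $k\ge d$, the Künneth formula and Schur–Weyl duality give
$$G(k)=\mathbf s_\lambda\big(q^{|\pi|}:\pi\in\mathcal P_{k-d}\big).$$

**Lemma 1.** *We have*
$$G(k)=\sum_{j=0}^kq^{(k-j)(N-j)}{k\brack j}_qF(j),\tag4$$
$$F(k)=\sum_{i=0}^k(-1)^iq^{i(N-k)+\binom{i+1}2}{k\brack i}_qG(k-i).\tag5$$

*Proof.* Let $Y_j\subseteq\mathrm{Gr}(d,k)^n$ be the locus where the span has dimension $j$. After choosing bases of the $W_i$, it corresponds to an open subset of the $k\times N$ matrices of rank $j$. So $Y_j$ is a complex submanifold of codimension $(k-j)(N-j)$. It is closed in the open set $Y_{\ge j}=\bigcup_{i\ge j}Y_i$.

The span map makes $Y_j$ a fibre bundle over $\mathrm{Gr}(j,k)$ with fibre $X_{d,n,j}$, and $\mathfrak S_n$ acts fibrewise. The base is simply connected, and base and fibre have only even cohomology. The Serre spectral sequence therefore degenerates. Thus $Y_j$ has only even cohomology, in which $S^\lambda$ has graded multiplicity ${k\brack j}_qF(j)$.

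The Gysin sequences of $Y_j\subseteq Y_{\ge j}$ are equivariant, because the action is holomorphic. By descending induction on $j$, their odd terms vanish and they break into short exact sequences. This proves (4).

Rewrite (4) as $q^{-kN}G(k)=\sum_j{k\brack j}_{1/q}\,q^{-jN}F(j)$. Gaussian binomial inversion gives (5). ∎

The next lemma uses the standardization method of Loehr and Warrington [LW]. We include the proof in the case we need.

**Lemma 2.** *Summing over standard $d$-tableaux of shape $\lambda$,*
$$G(k)=\sum_Tq^{\operatorname{maj}T-n\binom d2}{N+k-1-\operatorname{des}T\brack N}_q.$$

*Proof.* Give a $d$-subset $J\subseteq[k]$ the weight $\sum_{u\in J}(k-u)-\binom d2$. These weights are the sizes of the partitions in $\mathcal P_{k-d}$. So $G(k)$ enumerates, by weight, the semistandard tableaux of shape $\lambda$ whose entries are $d$-subsets, ordered lexicographically.

A *slot* is a pair $(c,r)$ with $c$ a cell and $1\le r\le d$. Given any function $f:(c,r)\mapsto f_r(c)\in[k]$, number the slots $1,\dots,N$ in the lexicographic order of the keys
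$$\big(f_r(c),\,-r,\,f_{r+1}(c),\dots,f_d(c),\operatorname{pos}(c)\big).$$
Call this numbering $T=\operatorname{std}f$. It has two properties:

- (α) For $r<d$, we have $T_r(c)<T_{r+1}(c)$ if and only if $f_r(c)<f_{r+1}(c)$.
- (β) For fixed $r\le d+1$, the numbers $T_r(c)$ are ordered in the same way as the tuples $(f_r(c),\dots,f_d(c),\operatorname{pos}(c))$.

By (α), and (β) with $r=1$, the function $f$ is a semistandard tableau of $d$-subsets if and only if $T$ is a standard $d$-tableau.

By (β), $T$ numbers the slots in the order of the shorter keys $(f_r(c),-r,T_{r+1}(c))$. Conversely, any numbering $T$ with this property satisfies (β), by descending induction on $r$, and so equals $\operatorname{std}f$. Let $u_i$ be the value of $f$ at the slot numbered $i$ by $T$. It follows that $\operatorname{std}f=T$ exactly when $u_1\le\dots\le u_N$, with $u_i<u_{i+1}$ at every descent $i$.

Subtract from $k-u_i$ the number of descents that are at least $i$. The total subtracted is $\operatorname{maj}T$. What remains is an arbitrary partition with at most $N$ parts, each at most $k-1-\operatorname{des}T$. Summing over $T$ proves the lemma. ∎

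Now apply the $q$-Vandermonde identity
$${k+p\brack N}_q=\sum_jq^{(k-j)(N-j)}{k\brack j}_q{p\brack N-j}_q$$
to Lemma 2, with $p=N-1-\operatorname{des}T\geq 0$. It shows that the right sides in Theorem C, for $0\le k\le N$, solve the unitriangular system (4). They therefore equal $F(k)$. This proves Theorem C. ∎

## 4. Proof of Theorem B and of Theorem A(1)

Fix $\mu$ and put $n_0=|\mu|+\mu_1$. For $n\ge\max(1,n_0)$ define
$$F_n=\sum_{s\ge0}c_{\mu,s}(n)q^s,\qquad G_{n,a}=\mathbf s_{\mu[n]}\big(q^{|\pi|}:\pi\in\mathcal P_a\big).$$
For $a<0$, set $\mathcal P_a=\emptyset$, $G_{n,a}=0$ and $b(a)=\infty$. The *order* of a power series is its least exponent, with $\operatorname{ord}0=\infty$. Filling each row of a tableau with its smallest possible entry shows that $\operatorname{ord}G_{n,a}=b(a)$.

If $b=\infty$, then $F_\infty$ and all the $F_n$ vanish. So assume $b<\infty$, and put
$$G_\infty=\frac{\mathbf s_\mu(q^{|\pi|}:\pi\in\mathcal P^+)}{\prod_{\pi\in\mathcal P^+}(1-q^{|\pi|})},\qquad \Pi_m=\prod_{j>m}(1-q^j).$$
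Then $F_\infty=G_\infty\Pi_{m_\infty}$, and this series has order $b$.

We will find the order of $F_\infty-F_n$ and show that none of its later coefficients vanishes.

**Lemma 3.** *For $a\le a_\infty$, the series $D_a=G_\infty-G_{n,a}$ has nonnegative coefficients and order*
$$v(a)=\begin{cases}b+n-n_0+1,&a=a_\infty,\\ b+\min\big(n-n_0+1,\ (a+1-w)_+\big),&a<a_\infty.\end{cases}$$

*Proof.* The case $a<0$ is clear, so let $a\ge0$. Call the elements of $\mathcal P_{a_\infty}$ letters. Order them totally by size, putting the one-row partition first among those of each size.

The series $G_\infty$ enumerates pairs $(\rho,Q)$ by total size, where $\rho$ is a multiset of nonempty letters and $Q$ is a semistandard tableau of shape $\mu$ in nonempty letters. A semistandard tableau of shape $\mu[n]$ over $\mathcal P_a$ gives such a pair: take the nonempty letters in its first row, and the remaining rows. This map is injective and preserves total size. So $D_a$ enumerates the pairs that are missed.

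Consider a pair of total size $b+\delta$. The entries in row $i$ of $Q$ have size at least $w_i(a_\infty)$. Hence $\delta\ge0$, the multiset $\rho$ has at most $\delta$ elements, and every letter used has size at most $w+\delta$.

If $\delta\le n-n_0$, then padding $\rho$ to a row of length $n-|\mu|$ uses at least $\mu_1$ empty letters, so the resulting tableau is semistandard. If $a=a_\infty$ or $w+\delta\le a$, all its letters lie in $\mathcal P_a$. This proves $\operatorname{ord}D_a\ge v(a)$.

For the reverse inequality, let $Q_0$ have row $i$ filled with the $i$-th nonempty letter. The pair consisting of $Q_0$ and $n-n_0+1$ copies of the letter $(1)$ is missed.

If $a<a_\infty$, every pair using the letter $(a+1)$ is also missed. When $a+1\le w$, this letter occurs in $Q_0$. Otherwise substitute it for the last entry in the last row of $Q_0$, or put it in $\rho$ if $\mu=\varnothing$. This gives a missed pair of size $b+(a+1-w)_+$. ∎

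By freeness, the graded multiplicity of $S^{\mu[n]}$ in $C_n$ is
$$G_{n,a_\infty}\prod_{m_\infty<j\le dn}(1-q^j).\tag6$$
Together with (3) and Lemma 3, this shows that $F_n\to F_\infty$ coefficientwise.

Monotonicity of multiplicities, the first assertion below, is a known phenomenon; see [Ch, Bo]. We need explicit maps in order to prove the second assertion.

**Lemma 4.** *We have $F_n\le F_{n+1}$ coefficientwise. If $X_n\ne\emptyset$ and $F_\infty-F_n$ has a nonzero coefficient at $q^j$, then it has one at $q^{j+1}$.*

*Proof.* Write $\mathcal M_n(-)=\operatorname{Hom}_{\mathfrak S_n}(S^{\mu[n]},-)$. Fix $\mathfrak S_n$-embeddings $S^{\mu[n]}\hookrightarrow S^{\mu[n+1]}$. Composing with this embedding and setting the last batch to zero defines a map
$$\mathcal M_{n+1}(A^{\otimes(n+1)})\to\mathcal M_n(A^{\otimes n}).\tag7$$

We claim that (7) is surjective. To check this in a given degree, truncate $A$ above that degree. Let $E$ be the dual of the truncation, and let $\varepsilon\in E$ be the augmentation. The dual of (7) is $y\mapsto\kappa(y\otimes\varepsilon)$, where
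$$\kappa:\mathbb S_{\mu[n]}E\otimes E\to\mathbb S_{\mu[n+1]}E$$
is a $GL(E)$-map of Schur modules. The map $\kappa$ is surjective, because $S^{\mu[n]}$ generates $S^{\mu[n+1]}$. By Pieri's rule it is unique up to a scalar. By Borel–Weil it is therefore multiplication of sections of line bundles on the flag variety of $E$. That variety is integral, so $\kappa(y\otimes\varepsilon)\neq0$ for $y\ne0$. The claim follows.

Since $\mathcal M_n$ is exact, surjectivity passes to the quotient rings (2). This proves monotonicity. It also gives graded surjections
$$\phi:\mathcal M_r(C_r)\to\mathcal M_n(H^*(X_n))\qquad(r\ge n).$$
For large $r$, the dimensions of $\ker\phi$ in degrees $j$ and $j+1$ are the corresponding coefficients of $F_\infty-F_n$. So it suffices to find an equivariant operator $L$ of degree one that commutes with $C_r\to H^*(X_n)$ and is injective on $(C_r)_j$ for large $r$.

If $m_\infty\ge1$, let $L$ be multiplication by $e_1$. For $a_\infty=\infty$ it is injective because $C_r$ is free over $\mathbb Q[e_1]$. For $a_\infty<\infty$ it is injective in degree $j$ for large $r$ by hard Lefschetz, since $e_1$ is ample on the product of Grassmannians.

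Suppose $m_\infty=0$. Then $m_n=0$ and $H^*(X_n)=C_n$. Indeed, modulo $(e_1,e_2,\dots)$, the polynomial $h_p^{(i)}$ equals $\pm e_p$ of the variables outside batch $i$, and this vanishes for $p>a_n$. In particular $\phi$ is bijective in degree zero, so $j\ge1$.

Take $L=\sum_i x_i^2\,\partial/\partial x_i$. This derivation commutes with permuting variables and with setting variables to zero. It preserves the ideal $(e_1,e_2,\dots)$. The ring $C_r$ embeds in the coinvariant algebra $R$ on $N=dr$ variables. We show that $L$ is injective on $R_j$ when $N>2j$.

The $\mathfrak S_N$-module $R_j$ is generated by monomials in $x_1,\dots,x_j$. By semisimplicity, every nonzero submodule therefore contains a nonzero vector fixed by the group $\mathfrak S_{N-j}$ permuting the other variables. Now
$$\mathbb Q[x_1,\dots,x_N]^{\mathfrak S_{N-j}}=\mathbb Q[x_1,\dots,x_j,e_1,\dots,e_{N-j}],$$
so $R^{\mathfrak S_{N-j}}$ agrees with $\mathbb Q[x_1,\dots,x_j]$ in degrees at most $N-j$. In this polynomial ring, if $f$ has degree $p\ge1$ in some $x_i$, then $Lf$ has degree $p+1$ in $x_i$. Hence the submodule $\ker L\cap R_j$ has no nonzero fixed vector, and so it vanishes. ∎

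**Proof of Theorem B.** It remains to prove the criterion. Assume the limit of $c_{\mu,s}(n)$ is nonzero. If $n<n_0$ or $X_n=\emptyset$, then $c_{\mu,s}(n)=0$ and one of (i)–(iii) fails. Otherwise, by Lemma 4, the limit is attained at $n$ if and only if
$$s<\operatorname{ord}(F_\infty-F_n).$$
Write $a,m,k$ for $a_n,m_n,k_n$, and put $N=dn$. Since $s\ge b$, conditions (i) and (ii) together say exactly that $s<v(a)$. By (5),
$$F_n=\sum_{i=0}^k\epsilon_i\,G_{n,a-i},\qquad \epsilon_i=(-1)^iq^{im+\binom{i+1}2}{k\brack i}_q.\tag8$$

*Case 1: $m<m_\infty$.* By (8), the series $G_{n,a}-F_n$ has order $m+1+b(a-1)$. When this is finite, the leading coefficient comes from $i=1$ and is positive. Adding $D_a$ gives
$$\operatorname{ord}(G_\infty-F_n)=\min\big(v(a),\ m+1+b(a-1)\big).$$
We may replace $b(a-1)$ by $b'$ in this minimum:

- If $a=a_\infty$, the two are equal by definition.
- If $a>w$, then $\mathcal P_{a-1}$ contains every letter of size at most $w$, so $b(a-1)=b'=b$.
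- If $a\le w$ and $a<a_\infty$, then $v(a)\le b+1$, so the minimum is $v(a)$ either way.

If $m_\infty=\infty$, then $F_\infty=G_\infty$. Otherwise $a_\infty=\infty$, so $b'=b$, and $F_\infty-G_\infty$ has order $b+m_\infty+1>b'+m+1$. In both cases
$$\operatorname{ord}(F_\infty-F_n)=\min\big(v(a),\ m+1+b'\big).$$
The inequality $s<m+1+b'$ is condition (iii), so the criterion holds.

*Case 2: $m=m_\infty\ge1$.* Here (iii) is automatic and $a_\infty=\infty$. The $q$-binomial theorem gives $\sum_i\epsilon_i=\Pi_m/\Pi_N$. Hence
$$F_\infty-F_n=G_\infty\big(\Pi_m-\Pi_m/\Pi_N\big)+D_a+\sum_{i=1}^k\epsilon_iD_{a-i}.$$
The first term has order $b+N+1>v(a)$. For $i\ge1$ we have $\operatorname{ord}\epsilon_i\ge2i$ and $v(a-i)\ge v(a)-i$, so these terms also have order greater than $v(a)$. The total order is $v(a)$, as required.

*Case 3: $m=m_\infty=0$.* Again (iii) is automatic. If $\mu=\varnothing$, the nonvanishing of the coefficient of $q^s$ in $F_\infty$ forces $d\ge2$ and $s\ge2$. Thus $n-n_0<N$ for every $\mu$ under consideration. Since $H^*(X_n)=C_n$, formula (6) gives
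$$F_\infty-F_n=\frac{\Pi_0}{\Pi_N}\Big(D_\infty+G_\infty(\Pi_N-1)\Big).$$
This has order $b+n-n_0+1$. So the limit is attained exactly when (i) holds.

It remains to check that (i) implies (ii). Here $a=d(n-1)$. If $\mu\neq\varnothing$, then $w\le\ell\le|\mu|$, and (i) gives $a\ge n-1\ge s-b+w$. If $\mu=\varnothing$, then $b=w=0$, and (i) gives $a\ge2(s-1)\ge s$. ∎

**Proof of Theorem A(1).** Suppose $n\ge\max(2s,\tau)$. Multiplicities with limit zero vanish by monotonicity. For the others, $s\ge b\ge\max(|\mu|,w)$. Thus (i) follows from $n\ge2s$, and (ii) and (iii) follow from $n\ge\tau$.

Conversely, suppose all multiplicities have reached their limits at $n$. For $\mu=(s)$ we have $b=s$, so the limit is nonzero. Theorem B then gives $n\ge2s$ and $X_n\neq\emptyset$.

If $m_\infty=0$, then $m_n=0$ and $a_n=d(n-1)\ge s$, so $n\ge\tau$.

If $m_\infty\ge1$, take $\mu=\varnothing$. The numerator of $F_\infty$ cancels against the factors for $\pi=(j)$ with $j>m_\infty$, and a factor $1/(1-q)$ survives. So the limit is nonzero, and (ii) and (iii) say that $n\ge\tau$. ∎

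## 5. Proof of Theorem A(2)–(4)

Now $\Bbbk$ is $\mathbb Z$ or any field. We use the following standard facts about FI-homology [CE].

- The functors $H_i^{\rm FI}$ are the left derived functors of $H_0^{\rm FI}$, where $H_0^{\rm FI}(V)_n$ is $V_n$ modulo the images of $V_{n-1}$.
- The group $H_i^{\rm FI}(V)_n$ is a subquotient of a direct sum of copies of $V_{n-i}$.
- For an $\mathfrak S_j$-module $E$, define the induced FI-module by $M(E)_n=\operatorname{Ind}_{\mathfrak S_j\times\mathfrak S_{n-j}}^{\mathfrak S_n}(E\boxtimes\Bbbk)$. Its $H_0^{\rm FI}$ is $E$, in degree $j$, and its higher FI-homology vanishes.

Put $\operatorname{reg}V=\sup_{i\ge0}(t_i(V)-i)$, with $t_i=-\infty$ when the homology vanishes. Note that we include $i=0$. A module that vanishes above degree $p$ has regularity at most $p$. For a submodule $V'\subseteq V''$, the long exact sequence gives
$$\operatorname{reg}V'\le\max\big(\operatorname{reg}V'',\ \operatorname{reg}(V''/V')+1\big).\tag9$$
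Set $g=\max(s,\tau)$.

### The upper bound

We bound regularity using a complex of induced modules whose higher cohomology is torsion, as in [NSS]. Here an explicit Koszul complex is available.

Let $P^j_n$ be the dual of $B_n(a_\infty,\infty)_j$. The ring $B_n(a_\infty,\infty)$ is the $n$-th tensor power of a connected graded ring. Splitting each factor into its constants and its positive part shows that $P^j$ is a sum of induced modules generated in degrees at most $j$. Thus $\operatorname{reg}P^j\le j$.

We claim that $\operatorname{reg}U\le g$. If $m_\infty=\infty$, then $U=P^s$ and the claim holds.

Otherwise $a_\infty=\infty$. Consider the Koszul complex
$$A^{\otimes n}\otimes\Lambda(\xi_j:j>m_\infty),\qquad \partial\xi_j=e_j,\qquad \deg\xi_j=j.$$
We keep $\xi_j$ even when $j>dn$, so that the complex is compatible with setting batches to zero. The duals of its degree-$s$ parts form a bounded complex of FI-modules $K^0\to K^1\to\cdots$. Each $K^p$ is a finite sum of modules $P^j$ with $j\le s-p$. So $\operatorname{reg}K^p\le g-p$.

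The $e_j$ with $m_\infty<j\le dn$ form a regular sequence, and those with $j>dn$ vanish. The homology of the Koszul complex is therefore
$$C_n\otimes\Lambda\big(\xi_j:j>\max(m_\infty,dn)\big).$$
It is free over $\Bbbk$, so dualizing commutes with taking homology. Hence $H^0(K)=U$, and for $p\ge1$,
$$H^p(K)_n\ne0\quad\Longrightarrow\quad pdn+\binom{p+1}2\le s.$$
For $p=1$, this inequality and (1) give $n\le\tau-2$. For $p\ge2$, it gives $n\le s-p-1$. Thus $\operatorname{reg}H^p(K)\le g-p-1$ for all $p\ge1$.

Let $\mathcal Z^p$ and $\mathcal B^p$ be the cocycles and coboundaries of $K$. We show that $\operatorname{reg}\mathcal Z^p\le g-p$ by descending induction, starting where $K^p=0$. Applying (9) to $\mathcal B^{p+1}\subseteq \mathcal Z^{p+1}$ gives $\operatorname{reg}\mathcal B^{p+1}\le g-p-1$. Applying it to $\mathcal Z^p\subseteq K^p$, whose quotient is $\mathcal B^{p+1}$, gives $\operatorname{reg}\mathcal Z^p\le g-p$. Since $\mathcal Z^0=U$, the claim follows.

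By (3), the module $U/V$ vanishes above degree $\tau-1$. One more application of (9) gives
$$t_i(V)\le g+i\qquad(i\ge0).\tag{10}$$

### Ranks and the generation degree

For $dn\ge s$, the rank of $U_n$ is the coefficient of $q^s$ in
$$\Pi_{m_\infty}\Big(\sum_{\pi\in\mathcal P_{a_\infty}}q^{|\pi|}\Big)^n=\Pi_{m_\infty}\,(1+q+\cdots)^n.$$
This is a polynomial in $n$ with leading term $n^s/s!$. By (1), it gives the rank of $U_n$ for all $n\ge\tau-1$. By (3), it gives the rank of $V_n$ for all $n\ge\tau$. If $V$ were generated in degrees below $s$, its rank would be $O(n^{s-1})$. So $t_0(V)\ge s$.

We next prove that $H_0^{\rm FI}(V)_\tau\ne0$. This group is a cokernel, so it commutes with change of coefficients from $\mathbb Z$. It therefore suffices to work over $\mathbb Q$. We need a nonzero class $z\in H^{2s}(X_\tau;\mathbb Q)$ whose $\tau$ restrictions to $X_{\tau-1}$ all vanish.

*Suppose $m_\infty\ge1$.* Put $\bar a=\min(s,a_\infty)$ and $\bar m=\min(s,m_\infty)$. By minimality of $\tau$, either $a_{\tau-1}<\bar a$ or $m_{\tau-1}<\bar m$. Accordingly, take
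$$z=h^{(1)}_{\bar a}\,e_1^{\,s-\bar a}\qquad\text{or}\qquad z=e_{\bar m}\,e_1^{\,s-\bar m}.$$
By (2), this expression vanishes in $H^*(X_{\tau-1})$. Setting a batch to zero sends $z$ to the same expression or to zero, so all the restrictions vanish.

On the other hand, $z\neq0$ in $C_n$ for every $n\ge\tau-1$. To see this, recall that $dn\ge s$.

- If $a_\infty=\infty$, set all but the first $\bar m$ variables to zero. This kills the relations of $C_n$ but does not kill $z$.
- If $a_\infty<\infty$, then $z$ is a nonempty sum of Schubert classes on $\mathrm{Gr}(d,d+a_\infty)^n$, multiplied by a power of an ample class. Its degree $s$ is at most the dimension $nda_\infty$, so it is nonzero.

Taking $n=\tau$ gives the required class. Taking $n=\tau-1$ gives $\operatorname{rank}V_{\tau-1}<\operatorname{rank}U_{\tau-1}$, which completes the proof of A(4).

*Suppose $m_\infty=0$.* Take $z=h_s^{(1)}$. The ring $C_\tau$ is the cohomology of a partial flag variety, into which $H^*(\mathrm{Gr}(d,d\tau))$ injects. Since $s\le a_\tau$, the class $z$ is the image of a nonzero Schubert class. Its restrictions vanish because either $a_{\tau-1}<s$ or $X_{\tau-1}=\emptyset$.

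In both cases $t_0(V)\ge\tau$. Together with (10) and the injectivity shown in §2, this proves A(2).

### Higher syzygies

The following argument is in the spirit of Li and Yu [LY].

**Lemma 5.** *Let $V$ be an FI-module over a field, with finite-dimensional values and with $t_i(V)<\infty$ for all $i$. If $t_0(V)=g\geq 1$ and $\dim V_n=O(n^{g-1})$, then $t_i(V)\ge g+i$ for all $i$.*

*Proof.* Let $V'$ be the kernel of the natural surjection $J=\bigoplus_{j\le g}M(V_j)\to V$. Let $E=H_0^{\rm FI}(V)_g\ne0$. There is a surjection $J\to M(E)$ that vanishes on the summands with $j<g$. Its target is zero below degree $g$, and in degree $g$ it factors through $V_g$. So it kills $V'_j$ for all $j\le g$.

If $t_0(V')\le g$, then this surjection factors through $V$. That gives $\dim V_n\ge\binom ng$, a contradiction. Hence $t_0(V')\ge g+1$.

The long exact sequence now gives $t_{i+1}(V)=t_i(V')$ for all $i\ge0$. Since $\dim V'_n=O(n^g)$, the module $V'$ satisfies the hypotheses of the lemma. The result follows by induction on $i$. ∎

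If $\tau>s$, then $t_0(V)=\tau$ and $\operatorname{rank}V_n=O(n^{\tau-1})$. Over a field, Lemma 5 and (10) give $t_i(V)=\tau+i$ for all $i$. Over $\mathbb Z$, the lower bound follows by tensoring with $\mathbb Q$. Finally, (1) shows that $\tau>s$ whenever $d=1$. This proves A(3) and completes the proof of Theorem A. ∎
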